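\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\F}{\mathcal F}
\newcommand{\Ht}{\widehat H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:loc}}
\newtheorem*{thmB}{Theorem \ref{thm:AR}}
\newtheorem*{thmC}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Lie lower central series of locally free algebras\\ as natural sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_k$ be the lower central series of an associative algebra $A$, and let $M_k=AL_k$. Jordan and Orem showed that when $A$ is locally free over $\mathbb C$, the quotients $M_k/M_{k+1}$ come from natural vector bundles on $X=\Spec A_{ab}$. We show that the Lie quotients $L_k/L_{k+1}$, $k\ge3$, also come from natural \'etale sheaves on $X$, and that both statements hold over every field of characteristic different from $2$. When $6$ is invertible, the same is true of $L_k/L_{k+2}$ and $M_k/M_{k+2}$. Naturality fails for $L_2/L_3$, for three-step quotients, and in characteristic $2$. The main tool is an Artin--Rees theorem for the lower central series, valid over all fields.
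\end{abstract}

\section{Introduction}

Following Kapranov \cite{Kap}, one may regard an associative algebra $A$ as a non-commutative thickening of the scheme $X=\Spec A_{ab}$, and ask which invariants of $A$ can be recovered from $X$. We consider the invariants coming from the filtrations
$$L_1=A,\qquad L_{k+1}=[A,L_k],\qquad M_k=AL_k,$$
and in particular the components $B_k=L_k/L_{k+1}$ and $N_k=M_k/M_{k+1}$.

For the free algebra $A_n$ in characteristic zero, these components are built from finitely many spaces of tensor fields, apart from $B_1$ and $B_2$ \cite{FS,DE,EKM,AJ}. Jordan and Orem \cite{JO} put forward the expectation that both $N_k$ and $B_k$ have descriptions in terms of $X$, and established it for $N_k$ over $\mathbb C$. They proved that $N_k$ commutes with Ore localization. Confirming a conjecture of Etingof, they also proved that $N_k(A)$ is the space of sections of a natural vector bundle on $X$ when $A$ is locally free, in the following sense.

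\begin{defn}
Let $A$ be a finitely generated algebra over a field $K$. For $x\in X(\bar K)$, let $\m_x$ be the kernel of the corresponding character of $A\otimes\bar K$. We call $A$ \emph{locally free} if each $\m_x$-adic completion is isomorphic to some $\bar K\langle\!\langle y_1,\dots,y_n\rangle\!\rangle$. The \emph{rank} of $A$ at $x$ is $n$.
\end{defn}

Finitely generated quasi-free algebras are locally free, and so are the algebras obtained by lifting the equations of a smooth complete intersection to $A_m$ \cite[\S1]{JO}.

The geometry of such thickenings was developed further in \cite{PT,O}. For the Lie components, Etingof's appendix to \cite{DKM} treats $B_2$ of a general algebra, and finite-dimensionality results are available when $\dim X\le1$ (see \cite{CFZ} and the survey \cite{AE}). In positive characteristic, \cite{BEJKL} describes $B_2(A_n)$ for $p>2$, and \cite{FX} studies $N_k$ for special relations. We know of no earlier analog of the Jordan--Orem theorem for $B_k$, or in positive characteristic. There are two obstacles in the Lie case. The algebra $A$ does not act on $B_k$ by multiplication. Moreover, $B_k(A)$ need not be determined by the quotients $A/M_N$, which are the algebras that one can localize.

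This paper overcomes both obstacles. After the preliminaries, we begin in Section \ref{sec:loc} with a short proof of the localization theorem of \cite{JO} in a form valid for rings, with no condition on the characteristic or the number of generators.

\begin{thmA}
Let $f:T\to T'$ be a ring homomorphism, with $T'$ NC-nilpotent and $\Omega^1_{T'_{ab}/T_{ab}}=0$. Then $M_k(T')=T'f(M_k(T))$. If $T'$ is flat as a right $T$-module, then $N_k(T')\cong T'\otimes_TN_k(T)$.
\end{thmA}

Section \ref{sec:AR} contains the main technical result. It shows that for locally free algebras the second obstacle disappears from $k=3$ on.

\begin{thmB}
Let $A$ be locally free over any field. For every $k$ there is an $N$ such that $L_3(A)\cap M_N(A)\subset L_k(A)$.
\end{thmB}

In characteristic zero we prove this by filtering by order of vanishing. In characteristic $p$ we adapt the Tate cohomology argument behind Kaledin's non-commutative Cartier isomorphism \cite{Kal}. In Section \ref{sec:nat} we deduce our main theorem, which in brief reads as follows.

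\begin{thmC}
Suppose $\operatorname{char}K\ne2$. Let $F$ be $N_k$ with $k\ge1$, or $B_k$ with $k\ge3$. If $\operatorname{char}K\neq3$, we also allow $M_k/M_{k+2}$ and $L_k/L_{k+2}$ in the same ranges. There is an \'etale sheaf $\F$ on the category of smooth $K$-schemes such that, for every locally free $A$,
$$F(A)\cong\Gamma(X,\F),\qquad H^i(X,\F)=0\quad(i>0).$$
In characteristic zero, $\F|_X$ is a finite extension of tensor bundles. In characteristic $p$, it is a vector bundle on a Frobenius twist of $X$.
\end{thmC}

The case $F=N_k$, $K=\mathbb C$ is the theorem of Jordan and Orem, and Corollary \ref{cor:formal} extends their formal geometry formula to the other $F$. The paper ends with examples showing that one cannot include $B_2$, three-step quotients, or characteristic $2$. We do not treat base rings of mixed characteristic, except in Theorem \ref{thm:loc}.

\section{Preliminaries}

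Outside Section \ref{sec:loc}, algebras are unital and finitely generated over $K$. We write $C=A_{ab}$, $X=\Spec C$, $R=A_m=K\langle x_1,\dots,x_m\rangle$ and $O=R_{ab}$. When we test a statement at points, we extend scalars to $\bar K$ without comment. If $A$ is locally free, then $X$ is smooth and $\m_x^d/\m_x^{d+1}=(T_x^*X)^{\otimes d}$.

\subsection{Commutators and NC-nilpotent algebras}

We use the following containments, due to Gupta--Levin \cite{GL} and Bapat--Jordan \cite{BJ} respectively; see also \cite[\S\S3--4]{AE}.
\begin{align}
&M_3M_k\subset M_{k+1}&&\text{over any field},\label{eq:GL}\\
&M_3M_k\subset M_{k+2},\quad[A,M_3]\subset L_4&&\text{if }\operatorname{char}K\neq2,3.\label{eq:BJ}
\end{align}
The case $j=1$ of the next lemma is due to Feigin and Shoikhet \cite{FS}.

\begin{lem}\label{lem:comm}
Over any field, $[A,M_{2j+1}]\subset L_{j+2}$.
\end{lem}
\begin{proof}
For an ideal $J$, consider the ideal $J'=A[A,[A,J]]$. For $w\in[A,J]$ and $u=[x,y]$ we have $x[y,w]=uw+[y,xw]$, so
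$$[v,x[y,w]]=[vu,w]+[wv,[x,y]]+[v,[y,xw]].$$
Hence $[A,J']\subset[A,[A,J]]$. Put $J_0=A$ and $J_{j+1}=J_j'$. By induction, $[A,J_j]\subset L_{j+2}$ and $M_{2j+1}\subset J_j$.
\end{proof}

The following is a form of the argument by which vector fields are made to act on $B_k(A_n)$ and $N_k(A_n)$ in \cite{FS,EKM}; compare \cite[\S4.4]{JO}.

\begin{lem}\label{lem:rigid}
Two homomorphisms $A\to A'$ which agree modulo $M_3(A')$ induce the same map on $N_k$ for $k\ge1$, and on $B_k$ for $k\ge2$. If $\operatorname{char}K\ne2,3$, the same holds for $M_k/M_{k+2}$ and $L_k/L_{k+2}$.
\end{lem}
\begin{proof}
Change the entries of $a_0[a_1,[\dots,a_k]]$ one at a time. By the Jacobi identity, a $k$-fold commutator with an entry in $M_3$ lies in $(\ad A')^{k-1}M_3$. Now apply Lemma \ref{lem:comm} and \eqref{eq:GL}, or \eqref{eq:BJ}.
\end{proof}

A ring $T$ is \emph{NC-nilpotent} if the chain of ideals $T_0=T$, $T_{i+1}=T[T,T_i]$ reaches zero. If $T$ is a finitely generated algebra with $M_N(T)=0$, then $M_2(T)$ is nilpotent by Jennings' theorem \cite{Je}, and so $T$ is NC-nilpotent (cf.\ \cite[\S2.1]{JO}). Such a $T$ is noetherian, since the $T_i/T_{i+1}$ are finitely generated $T_{ab}$-modules. In any quotient of $T$, each non-zero ideal contains a non-zero central element. Thus every ideal $\m$ is generated by a centralizing sequence, and therefore has the Artin--Rees property \cite[\S4.2]{MR}: for every ideal $J$,
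\begin{equation}\label{eq:ARideal}
J\cap\m^s\subset J\m\qquad(s\gg0).
\end{equation}

For a power $q$ of $p=\operatorname{char}K$, let $C^{(q)}$ and $X^{(q)}$ denote the base changes of $C$ and $X$ along the $q$th power map of $K$.

\begin{lem}\label{lem:frob}
Let $T$ be an algebra of characteristic $p$ with $M_N(T)=0$ and $M_2(T)^s=0$. Let $q=q_1q_2$, where $q_1\ge N$ and $q_2\ge s$ are powers of $p$. Then $a\mapsto a^q$ defines a ring homomorphism from $T_{ab}$ to the center of $T$. It makes $T$ a finite $T_{ab}^{(q)}$-algebra, in which all $L_k$ and $M_k$ are submodules.
\end{lem}
\begin{proof}
The element $a^{q_1}$ is central, because $\ad(a^{q_1})=(\ad a)^{q_1}=0$. Two central elements congruent modulo $M_2$ have the same $q_2$th power. Apply this to $a^{q_1}$ and $b^{q_1}$ when $a\equiv b$ modulo $M_2$, to $(a+b)^{q_1}$ and $a^{q_1}+b^{q_1}$, and to $(ab)^{q_1}$ and $a^{q_1}b^{q_1}$. Finiteness is seen on the quotients $T_i/T_{i+1}$.
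\end{proof}

\subsection{Liftings and framings}

Kapranov defines NC-smoothness by a lifting property, and shows that it implies local freeness \cite[\S1.5]{Kap}. We need the converse.

\begin{prop}\label{prop:lift}
Let $A$ be locally free, and let $T'\to T$ be a surjection of NC-nilpotent algebras with nilpotent kernel. Every homomorphism $A\to T$ lifts to $T'$.
\end{prop}
\begin{proof}
Filtering the kernel $Z$, we may assume that it is central and of square zero. It is then a $C$-module. Write $A=R/J$, and choose a lift $g:R\to T'$. It factors through $\bar R=R/M_N$ for some $N\ge2$. Let $\bar J$ be the image of $J$, and put
$$Q=\bar J/(\bar J^2+\bar R[\bar R,\bar J]).$$
This is a finitely generated $C$-module, and $g$ induces a $C$-linear map $Q\to Z$. Taking partial derivatives of abelianizations gives a map $\partial:Q\to C^m$ with projective cokernel $\Omega^1_C$. If $\partial$ is injective, then $Q\to Z$ extends to a map $(z_1,\dots,z_m):C^m\to Z$, and $x_i\mapsto g(x_i)-z_i$ is the required lift.

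Let $x$ be a point at which $A$ has rank $n$, and write $\m$ for its ideal in $R$ or $\bar R$. The image of $\partial$ is projective of rank $m-n$ at $x$. So it suffices to show that $Q/\m Q=\bar J/(\m\bar J+\bar J\m)$ has dimension at most $m-n$.

Let $J_0\subset J$ be generated by $m-n$ elements with independent differentials at $x$. The local algebra $R/(J_0+\m^s)$ is generated by $n$ elements of its radical, and it surjects onto $A/\m_x^s$, which has dimension $1+n+\dots+n^{s-1}$. This surjection is therefore bijective, and $J\subset J_0+\m^s$ for all $s$. By \eqref{eq:ARideal}, $\bar J=\bar J_0+\bar J\m$, which gives the bound.
\end{proof}

Suppose $\operatorname{char}K\ne2$. As in \cite{FS}, give the even forms $\Omega^{ev}_C$ the Fedosov product $\alpha*\beta=\alpha\wedge\beta+\frac12d\alpha\wedge d\beta$. This algebra is functorial in $C$ and has $M_3=0$.

\begin{defn}
A \emph{framing} of $A$ is an algebra isomorphism $\theta:A/M_3\to\Omega^{ev}_C$ compatible with the projections to $C$.
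\end{defn}

\begin{prop}\label{prop:frame}
If $\operatorname{char}K\neq2$, every locally free algebra has a framing.
\end{prop}
\begin{proof}
By Proposition \ref{prop:lift}, the map $A\to C$ lifts to a map $\theta:A/M_3\to\Omega^{ev}_C$. In $A/M_3$, commutators are central and $[a,b][a,c]=0$ \cite[Proposition 3.1]{BEJKL}. Hence
$$a_0\,da_1\wedge\dots\wedge da_{2j}\mapsto a_0[a_1,a_2]\cdots[a_{2j-1},a_{2j}]$$
defines a surjection of $\Omega^{2j}_C$ onto the subquotient $M_2^j/M_2^{j+1}$ of $A/M_3$. Its composition with $\gr\theta$ is the identity. Both filtrations are finite, so $\theta$ is bijective.
\end{proof}

\section{Lower central series ideals and base change}\label{sec:loc}

\begin{thm}\label{thm:loc}
Let $f:T\to T'$ be a ring homomorphism, with $T'$ NC-nilpotent and $\Omega^1_{T'_{ab}/T_{ab}}=0$. Then $M_k(T')=T'f(M_k(T))$. If $T'$ is flat as a right $T$-module, then $N_k(T')\cong T'\otimes_TN_k(T)$.
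\end{thm}

The Ore localizations in \cite[Theorem 3.1]{JO} satisfy these hypotheses, by \cite[\S2.1]{Kap}. The proof rests on a continuation principle.

\begin{lem}\label{lem:cont}
With $f$ as above, let $\mathfrak a$ be a left ideal of $T'$. If an operator $a\mapsto\sum u_iav_i$, with $u_i,v_i\in T'$, maps $f(T)$ into $\mathfrak a$, then it maps $T'$ into $\mathfrak a$.
\end{lem}
\begin{proof}
The maps $T'\to T'/\mathfrak a$ of the form $a\mapsto\sum u_iav_i$ form a $T'$-bimodule $\mathcal D$, with $(bDc)(a)=bD(ca)$. The conditions $u_i\in T'_j$ define a finite filtration of $\mathcal D$ whose quotients are central bimodules.

The operators vanishing on $f(T)$ are stable under commutators with $f(T)$. If one of them is non-zero, choose a non-zero one, $D$, as deep in the filtration as possible. Then the derivation $b\mapsto[b,D]$ vanishes on $f(T)$. A derivation into a central bimodule which vanishes on $f(T)$ factors through $\Omega^1_{T'_{ab}/T_{ab}}=0$. Moving down the filtration, we find $[b,D]=0$ for all $b\in T'$. Thus $D(b)=bD(1)=0$, a contradiction.
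\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Take $\mathfrak a=T'f(M_k(T))$, and apply Lemma \ref{lem:cont} to each argument of $[a_1,[\dots,a_k]]$ in turn. This gives $L_k(T')\subset\mathfrak a$, so $M_k(T')=\mathfrak a$. In the flat case $\mathfrak a=T'\otimes_TM_k(T)$, and we pass to quotients.
\end{proof}

\section{An Artin--Rees theorem for locally free algebras}\label{sec:AR}

\begin{thm}\label{thm:AR}
Let $A$ be locally free over any field. For every $k$ there is an $N$ such that $L_3(A)\cap M_N(A)\subset L_k(A)$.
\end{thm}

We may assume $k\ge3$. The proof occupies this section, and also provides the local structure needed in the next one.

\subsection{Characteristic zero}

Let $I_d(A)$ be the ideal of elements lying in $\m_x^d$ for all points $x$; compare the filtration used in \cite{PT}. Homomorphisms preserve $I_d$, and $M_d\subset I_d$. The \emph{leading term} of $a\in I_d$ is the family of its classes in the spaces $\m_x^d/\m_x^{d+1}$.

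Let $U$ be $L_k$ or $M_k$ with $k\geq3$, and put $U^d=U\cap I_d$. For a vector space $V$, let $U_d(V)$ be the degree $d$ part of $U^d$ of the tensor algebra on $V$. This is a subfunctor of $V^{\otimes d}$. By Schur--Weyl duality, $U_d(V)=V^{\otimes d}e$ for an idempotent $e\in K[S_d]$, so $U_d$ can be applied to vector bundles.

\begin{prop}\label{prop:zero}
Let $A=R/J$ be locally free of characteristic zero. Then $U^d(R)\to U^d(A)$ is surjective, and leading terms give an isomorphism
$$U^d(A)/U^{d+1}(A)\cong U_d(\Omega^1_C).$$
\end{prop}
\begin{proof}
Regard $e$ as a multilinear polynomial in $U^d(A_d)$. Since it has degree $d$ and lies in $I_d$, it is unchanged when constants are added to its arguments. So $e(a_1,\dots,a_d)\in U^d$ has leading term
\begin{equation}\label{eq:span}
(da_1\otimes\dots\otimes da_d)e.
\end{equation}

We claim that these tensors span $U_d(\Omega^1_O)$ over $K$. Divide $(\Omega^1_O)^{\otimes d}$ by the $K$-span of all $da_1\otimes\dots\otimes da_d$. By the Leibniz rule, the class of $a_0\,da_1\otimes\dots\otimes da_d$ changes sign when $a_0$ is exchanged with any $a_i$. These transpositions generate $S_{d+1}$, so $S_d$ acts on the quotient by the sign character. Now $e\in M_3$ vanishes on exterior algebras, so $\operatorname{sgn}(e)=0$. Thus $e$ kills the quotient, and the claim follows from $e^2=e$.

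Suppose first that $A=R$. The leading term of $u\in U^d(R)$ at a point $c$ is the degree $d$ part of $u(x+c)$. It is polynomial in $c$, and it lies in $U_d(K^m)$ because $U^d(R)$ is graded and stable under translations. So $U^d(R)/U^{d+1}(R)$ embeds in $U_d(\Omega^1_O)$. The embedding is onto by \eqref{eq:span}.

In general, let $\bar U^d$ be the image of $U^d(R)$ in $A$. We obtain a surjection $U_d(\Omega^1_O)\to\bar U^d/\bar U^{d+1}$, and we claim that it factors through $U_d(\Omega^1_C)$. The kernel of $U_d(\Omega^1_O)\to U_d(\Omega^1_C)$ is spanned by tensors $\omega=(a_0\,da_1\otimes\dots\otimes da_d)e$ in which some $a_i$ is the abelianization of an element $f\in J$. Replace this $a_i$ by a new variable $y$, and represent the resulting tensor by $u\in U^d(A_{m+1})$. The elements $u|_{y=f}$ and $u|_{y=0}$ have the same image in $A$, and their leading terms are $\omega$ and $0$. This proves the claim.

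The composition
$$U_d(\Omega^1_C)\twoheadrightarrow\bar U^d/\bar U^{d+1}\to\prod_x\m_x^d/\m_x^{d+1}=\prod_x(T_x^*X)^{\otimes d}$$
evaluates a tensor field at all points, so it is injective. Hence the first map is bijective, and $\bar U^d\cap I_{d+1}(A)=\bar U^{d+1}$. Starting from $\bar U^0=U(A)$, we get $\bar U^d=U^d(A)$ by induction.
\end{proof}

\begin{cor}\label{cor:zero}
In characteristic zero, let $F=U/U'$ be $L_i/L_j$ or $M_i/M_j$, with $3\le i\le j$. Put $E_d=U_d/U'_d$. For each $n$, only finitely many $E_d(K^n)$ are non-zero. For locally free $A$, the images of the $U^d(A)$ form a finite filtration of $F(A)$, with quotients $E_d(\Omega^1_C)$.
\end{cor}
\begin{proof}
The quotients are given by Proposition \ref{prop:zero}. Since $U^d(R)$ lies in degrees $\ge d$, the Hilbert series of $F(R)$ is
$$(1-t)^{-m}\sum_d\dim E_d(K^m)\,t^d.$$
For $k\ge3$, the Hilbert series of $B_k(A_m)$ and $N_k(A_m)$ are polynomials divided by $(1-t)^m$ (\cite{DE,EKM,AJ}; see \cite[\S2.3]{AE}). So the sum is finite, and $U^d(R)\subset U'(R)$ for large $d$. By surjectivity, $U^d(A)\subset U'(A)$ as well.
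\end{proof}

Taking $F=L_3/L_k$ and using $M_N\subset I_N$, we obtain Theorem \ref{thm:AR} in characteristic zero.

\subsection{Free algebras in characteristic $p$}

For $A=R$ it suffices to treat $K=\mathbb F_p$, and we do so in this subsection. Let $W$ be the monoid of words and $V$ the span of the letters. Consider the complex
$$Y_1=\big(R\otimes V\xrightarrow{\ b\ }R\big),\qquad b(w\otimes x)=[w,x].$$
It has an endomorphism $\phi$, defined on words $w$ and letters $x$ by
$$\phi(w)=w^p,\qquad\phi(w\otimes x)=(wx)^{p-1}w\otimes x.$$
We will study the action of $\phi$ on continuous cochains.

For $c\in\bar K^m$, let $\m_c$ be the kernel of the character of $R^{\otimes j}$ given by $x_i\mapsto c_i$ in every factor. Let $I_d\subset R^{\otimes j}$ consist of the elements lying in all $\m_c^d$, and put $\dd=I_1=\ker(R^{\otimes j}\to O)$. We extend these filtrations to finite direct sums of tensor powers. A functional is \emph{continuous} if it kills some $I_d$, and ${}^\vee$ denotes the continuous dual.

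A linear map has \emph{finite order} if, for some $s$, it takes $\m_c^{d+s}$ into $\m_c^d$ for all $c$ and $d$. Such maps act on continuous duals, and they are closed under sums, compositions and tensor products. They include permutations of factors, multiplication of two factors, and insertion of a fixed element. They also include the derivation $\partial:R\to R\otimes V\otimes R$ with $\partial x=1\otimes x\otimes1$.

\begin{lem}\label{lem:top}
A functional on $R^{\otimes j}$ is continuous if and only if, for some $N$, it factors through $(R/M_N)^{\otimes j}$ and kills $\dd^N$. For $j=1$ it suffices that it kill some $M_N$.
\end{lem}
\begin{proof}
Necessity is clear. Write $R^{\otimes j}$ as the enveloping algebra of $\mathfrak f^{\oplus j}$, with $\mathfrak f$ the free Lie algebra on $V$. Let $\mathfrak n$ be the kernel of the map $\mathfrak f^{\oplus j}\to V$ which adds the linear parts. By the Poincar\'e--Birkhoff--Witt theorem, $R^{\otimes j}=\bigoplus_\alpha x^\alpha\,\mathcal U(\mathfrak n)$, where the $x^\alpha$ are the ordered monomials in the first factor. Translating all factors by $c$ fixes $\mathfrak n$, so $I_d=\bigoplus_\alpha x^\alpha\,\mathcal U(\mathfrak n)_{\ge d}$. A product of homogeneous elements of $\mathfrak n$ of total degree at least $N^2$ has at least $N$ factors, or a factor of degree at least $N$. This proves sufficiency. The last assertion follows from Jennings' theorem.
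\end{proof}

Let $h^0$ and $h^1$ be the cohomology of $Y_1^\vee$. For any $j$, the map $\mathbf w\mapsto\mathbf w^{\otimes p}$ on $W^j$ extends to an algebra map $R^{\otimes j}\to R^{\otimes pj}$. It takes $\m_{c^p}$ into $\m_c$, where $c^p=(c_i^p)$, and so preserves $I_d$. In particular $\phi$ acts on $Y_1^\vee$.

\begin{prop}\label{prop:cartier}
If a class $\psi\in h^1$ vanishes on $\ker b$ and $\phi^*\psi=0$, then $\psi=0$.
\end{prop}

The proof uses a finite-dimensional substitute for the edgewise subdivision in \cite{Kal}. Let $\Gamma$ be a bouquet of $m$ circles, and let $\tilde\Gamma$ be the graph with vertex set $W\times W$ and edges $(u,x,v)$ from $(u,xv)$ to $(ux,v)$. We regard both as simplicial sets. The monoid $W$ acts on $\tilde\Gamma$ on both sides, and multiplication gives a map $\tilde\Gamma\to W$.

Let $P_j$ be the normalized chain complex of $\tilde\Gamma\times_W\dots\times_W\tilde\Gamma$, with $j$ factors, and put $Y_j=P_j/[R,P_j]$. For $j=1$ this is the complex above. In general, $Y_j$ is the normalized chain complex of a simplicial set whose $s$-simplices are the cyclically arranged sequences
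$$(w_1,\gamma_1,\dots,w_j,\gamma_j)\in(W\times\Gamma_s)^j.$$
Thus $Y_j$ is bounded, with one summand $R^{\otimes j}$ for each non-degenerate simplex of $\Gamma^j$, and $\mathbb Z/j$ acts on it by rotation. Applying $\tilde\Gamma\to W$ to all factors but the $i$th gives maps $\mu_i:P_j\to P_1$ and $\mu_i:Y_j\to Y_1$.

\begin{lem}\label{lem:subdiv}
The maps $\mu_i$ all induce the same isomorphism $H^*(Y_1^\vee)\to H^*(Y_j^\vee)$, and $\mathbb Z/j$ acts trivially on the target. The same holds for full duals.
\end{lem}
\begin{proof}
The augmented complex $P_1\to R$ is $R\otimes V\otimes R\to R\otimes R\to R$. It has the contraction $v\mapsto1\otimes v$, $u\otimes v\mapsto\partial(u)v$, which is right $R$-linear and of finite order. By induction, $P_1\otimes_R\dots\otimes_RP_1\to R$ has a contraction of finite order. So does $P_j\to R$, since the Eilenberg--Zilber maps and homotopies are sums of composites of face and degeneracy operators.

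The terms of $P_j$ are finite sums of the free bimodules $R\otimes R^{\otimes(j-1)}\otimes R$. The usual construction of comparison maps and homotopies from a contraction therefore produces bimodule maps of finite order. Hence the $\mu_i$ are mutually homotopic homotopy equivalences, through such maps. These descend to $Y_j$ and act on both kinds of dual. Finally, rotation permutes the $\mu_i$.
\end{proof}

Let $G=\mathbb Z/p^2$, with subgroup $G_0$ of order $p$. Repeating a sequence $p$ times gives a $G$-equivariant chain map $\Delta:Y_p\to Y_{p^2}$, with $G_0$ acting trivially on $Y_p$. It satisfies $\mu_{p^2}\Delta=\phi\mu_p$.

\begin{lem}\label{lem:tate}
The map $\Delta^*:Y_{p^2}^\vee\to Y_p^\vee$ induces an isomorphism on Tate hypercohomology $\Ht^*(G,-)$.
\end{lem}
\begin{proof}
The complexes are bounded, so we may work in one degree at a time. We may also replace $G$ by $G_0$. Indeed, add a free module to the source to make the map surjective. If its kernel has no $G_0$-Tate cohomology, then it is free over $G_0$, and hence over $G$, because modules over $K[G]=K[t]/(t^{p^2})$ are sums of cyclic modules.

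The simplices of $\Gamma^{p^2}$ not fixed by $G_0$ contribute a free module, killed by $\Delta^*$. The fixed ones are the repetitions of simplices of $\Gamma^p$. On each of these, $\Delta^*$ is the map
$$\rho:(R^{\otimes p^2})^\vee\to(R^{\otimes p})^\vee,\qquad(\rho f)(\mathbf w)=f(\mathbf w^{\otimes p})\quad(\mathbf w\in W^p).$$

Fix $N\ge2$ and put $T=(R/M_N)^{\otimes p}$. Let $Z$ be the polynomial ring on the $q$th powers of the generators of the factors, where $q\ge N$ is a power of $p$. Then $T$ is a finite central $Z$-algebra, and $T^{\otimes p}$ is finite over the noetherian ring $S=(Z^{\otimes p})^{G_0}$.

Compute Tate cohomology by the usual $2$-periodic complex. The map $t\mapsto t^{\otimes p}$ is additive modulo norms. Decomposing the tensor basis into orbits shows that it gives isomorphisms
$$T\cong\Ht^i(G_0,T^{\otimes p})\qquad(i\in\mathbb Z).$$
They are $S$-linear, if $S$ acts on $T$ through $S\twoheadrightarrow\Ht^0(G_0,Z^{\otimes p})\cong Z$.

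Let $\mathfrak a=\ker(S\to O)$. Its image in $Z$ is $\ker(Z\to O)$. On both $T$ and $T^{\otimes p}$, the $\mathfrak a$-adic and $\dd$-adic topologies agree, since the commutator ideals are nilpotent and both ideals cut out the small diagonal as a set. By the commutative Artin--Rees lemma, the functor $\mathbb D(E)=\varinjlim_s(E/\mathfrak a^sE)^*$ is exact on finitely generated $S$-modules. Applying it to the periodic complex gives
$$\Ht^i(G_0,\mathbb D(T^{\otimes p}))\cong\mathbb D(T).$$
This isomorphism sends a cocycle $f$ to the functional $t\mapsto f(t^{\otimes p})$, which is $\rho f$. Now pass to the limit over $N$, using Lemma \ref{lem:top}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cartier}]
By Lemma \ref{lem:subdiv}, for $j=p$ and $j=p^2$ we have exact sequences
$$\Ht^i(G,h^0)\to\Ht^i(G,Y_j^\vee)\xrightarrow{\ \pi\ }\Ht^{i-1}(G,h^1)\xrightarrow{\ \delta\ }\Ht^{i+1}(G,h^0).$$
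Here $G$ acts trivially on $h^0$ and $h^1$, and $\Delta^*$ acts on them by $\phi^*$. Let $\epsilon$ generate $H^1(G,\mathbb F_p)$. Then $\epsilon^2=0$; for $p=2$ this is the reason for taking $G$ of order $p^2$. For a trivial $K[G]$-module $E$, each $\Ht^i(G,E)$ is naturally isomorphic to $E$, and $\epsilon:\Ht^0(G,E)\to\Ht^1(G,E)$ is bijective. The sequences commute with $\epsilon$ up to sign.

Take $j=p^2$ and regard $\psi$ as an element of $\Ht^0(G,h^1)$. Compare with the sequence for the full dual. The class $\psi$ dies there, since it vanishes on $\ker b$, whereas $h^0$ injects. Hence $\delta\psi=0$, and $\psi=\pi y$ for some $y\in\Ht^1(G,Y_{p^2}^\vee)$.

Since $\pi\Delta^*y=\phi^*\psi=0$, the class $\Delta^*y$ comes from $\Ht^1(G,h^0)=\epsilon\Ht^0(G,h^0)$. Therefore $\epsilon\Delta^*y=0$, and Lemma \ref{lem:tate} gives $\epsilon y=0$. Applying $\pi$, we get $\epsilon\psi=0$, so $\psi=0$.
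\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AR} for $A=R$]
Let $\lambda$ be a functional on $R$ vanishing on $L_k$. We first show that it vanishes on some $L_3\cap M_N$. By Lemma \ref{lem:comm}, $\psi=\lambda\circ b$ kills $M_r\otimes V$ for $r=2k+1$, so it is continuous.

Choose $q$ as in Lemma \ref{lem:frob} for $R/M_r$. Let $w,w'$ be words with the same abelianization, and put $y=(wx)^{q-1}w$ and $y'=(w'x)^{q-1}w'$. Modulo $M_r$, the elements $yx$, $y'x$ and $xy'$ equal one central element $z$. Hence $zy'=yxy'=zy$, and
$$(wx)^{pq-1}w=z^{p-1}y=z^{p-1}y'=(w'x)^{pq-1}w'.$$
So if $p^e=pq$, then $(\phi^*)^e\psi$ factors through the map $a:R\otimes V\to\Omega^1_O$, $w\otimes x\mapsto w\,dx$. Write $(\phi^*)^e\psi=\chi\circ a$. The functional $\chi$ vanishes on $\Theta=a(\ker b)$.

Identify $w\otimes x$ with the word $wx$. Then $\ker b$ is spanned by the sums over orbits of words under rotation. The orbit of $u^l$, where $u$ is not a proper power, is sent by $a$ to $u^{l-1}du$. So in multidegree $\alpha\neq0$, the space $\Theta$ is spanned by
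$$x^\alpha\sum_i\frac{\alpha_i}{\gcd(\alpha)}\,\frac{dx_i}{x_i}.$$
On $\Omega^1_O$, the map $\phi$ is given by $x^\alpha dx_i/x_i\mapsto x^{p\alpha}dx_i/x_i$. It is therefore injective on $\Omega^1_O/\Theta$, and $\chi=(\phi^*)^e\chi'$ for a functional $\chi'$ on $\Omega^1_O/\Theta$.

The continuous cochain $\psi-\chi'\circ a$ vanishes on $\ker b$, as do its images under powers of $\phi^*$, and it is killed by $(\phi^*)^e$. Applying Proposition \ref{prop:cartier} $e$ times, we find that it equals $f\circ b$, where $f$ kills some $M_N$. Thus $\lambda=f$ on $b(M_2\otimes V)=[M_2,R]\supset L_3$, and $\lambda$ vanishes on $L_3\cap M_N$.

If the theorem failed, we could choose homogeneous elements of $(L_3\cap M_N)\setminus L_k$, of distinct degrees, for infinitely many $N$. Some functional on $R/L_k$ is non-zero on all of them, contrary to what we have shown.
\end{proof}

\subsection{Locally free algebras in characteristic $p$}

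\begin{proof}[End of the proof of Theorem \ref{thm:AR}]
Write $A=R/J$, and choose $N$ which works for $R$. Put $\bar R=R/M_N$, a finite $O^{(q)}$-algebra by Lemma \ref{lem:frob}. Let $\bar J$ be the image of $J$, and let $\mathfrak j\subset O^{(q)}$ be the ideal of $X^{(q)}$. Its generators act as the elements $f^q$ with $f\in J$, so $\bar J$ is nilpotent modulo $\mathfrak j\bar R$. By the commutative Artin--Rees lemma, for some $s$,
$$L_3(\bar R)\cap\bar J^s\subset\mathfrak jL_3(\bar R).$$
The right side is spanned by elements $[f^qa,[b,c]]$, so it lies in the image of $L_3(R)\cap J$.

By Proposition \ref{prop:lift}, the map $A\to A/M_N=\bar R/\bar J$ lifts to $h:A\to\bar R/\bar J^s$. Each $a\in A$ has a lift to $R$ which also lifts $h(a)$, because $a$ and $h(a)$ agree in $R/(J+M_N)$.

Let $z\in L_3(A)\cap M_N(A)$. Write $z$ as a sum of triple commutators and lift the entries in this way. We get $\tilde z\in L_3(R)$ lifting both $z$ and $h(z)=0$. By the first paragraph,
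$$\tilde z\in(L_3(R)\cap J)+(L_3(R)\cap M_N(R))\subset J+L_k(R).$$
Hence $z\in L_k(A)$.
\end{proof}

\begin{prop}\label{prop:etale}
Let $A$ and $A'$ be locally free of characteristic $p$, and let $N\ge2$. Let $T=A/M_N\to T'=A'/M_N$ be a homomorphism inducing an \'etale map $C\to C'$. If $q$ is as in Lemma \ref{lem:frob} for both algebras, then
$$T'\cong T\otimes_{C^{(q)}}C'^{(q)},$$
and the same holds for the submodules $L_k$ and $M_k$.
\end{prop}
\begin{proof}
Both sides are finite over $C'^{(q)}$, so we may complete at a point $x'$, with image $x$. The completions are the $\m_{x'}$-adic completion of $T'$ and, by \'etaleness, the $\m_x$-adic completion of $T$. The maps $T/\m_x^s\to T'/\m_{x'}^s$ are onto, being onto on cotangent spaces. Each side is isomorphic to the truncation of $A_n/M_N$ below degree $s$, so these maps are bijective. The last assertion follows from flatness.
\end{proof}

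\begin{rem}\label{rem:uniform}
The containments $L_3\cap M_N\subset L_k$ and $M_2^s\subset M_N$ can be tested in $A/M_{N'}$ for large $N'$; for the first, use Theorem \ref{thm:AR}. By Propositions \ref{prop:lift} and \ref{prop:etale}, they pass along \'etale maps and descend along covers. Now $X$ is covered by standard smooth affine schemes, which have locally free lifts and are \'etale over $\mathbb A^n$. So the values of $N$ and $q$ that work for $A_n$ work for every locally free algebra of rank $n$.
\end{rem}

\section{Natural sheaves and locally free algebras}\label{sec:nat}

\subsection{Lower central series components as natural sheaves}

\begin{thm}\label{thm:main}
Suppose $\operatorname{char}K\ne2$. Let $F$ be $N_k$ with $k\ge1$, or $B_k$ with $k\ge3$. If $\operatorname{char}K\neq3$, we also allow $M_k/M_{k+2}$ with $k\ge1$, and $L_k/L_{k+2}$ with $k\ge3$. There is an \'etale sheaf $\F$ on the category of smooth $K$-schemes of finite type and all their morphisms, with the following properties.
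\begin{enumerate}[(1)]
\item For locally free $A$, each framing determines an isomorphism $F(A)\cong\Gamma(X,\F)$. These isomorphisms are natural for homomorphisms compatible with the framings.
\item For smooth affine $X$ and $i>0$, we have $H^i(X,\F)=0$.
\item In characteristic zero, $\F|_X$ has a finite natural filtration whose quotients are sums of Schur functors of $\Omega^1_X$.
\item In characteristic $p$, $\F|_X$ is a vector bundle on $X^{(q)}$, for a power $q$ of $p$ depending only on $F$, $p$ and $\dim X$.
\item For $F=N_k$, $\F|_X$ is a vector bundle on $X$ itself, compatibly with \'etale pullback.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(A,\theta)$ and $(A',\theta')$ be framed locally free algebras, and let $\varphi:C\to C'$ be any homomorphism. For large $N$ we have $F(A)=F(A/M_N)$, and likewise for $A'$. In the Lie case this is Theorem \ref{thm:AR}. By Proposition \ref{prop:lift}, the homomorphism
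$$\theta'^{-1}\circ\Omega^{ev}(\varphi)\circ\theta:A/M_3\to A'/M_3$$
lifts to $A/M_N\to A'/M_N$. By Lemma \ref{lem:rigid}, the induced map $F(A)\to F(A')$ is independent of the lift and of $N$. These maps therefore respect compositions and identities.

Let $\mathcal S$ be the category of smooth affine schemes which have a locally free lift. Using Proposition \ref{prop:frame}, we obtain a presheaf $X\mapsto F(A)$ on $\mathcal S$, independent of the chosen framed lifts up to canonical isomorphism. The category $\mathcal S$ contains all smooth affine complete intersections, and hence a basis of open sets of every smooth scheme. So the \'etale sheafification of this presheaf extends uniquely to a sheaf $\F$ on all smooth schemes.

In characteristic zero, our presheaf has a filtration whose quotients are the presheaves of sections of tensor bundles, and this filtration is finite on schemes of bounded dimension. For $k\ge3$ this is Corollary \ref{cor:zero}. Here the maps just constructed preserve the filtration and induce pullback of tensors, because they lift to the free algebras presenting $A$ and $A'$. For $k\le2$ we also use the framing, which identifies $N_1$ and $N_2$ with $\mathcal O$ and $\bigoplus_{j>0}\Omega^{2j}$. Sheafification is exact, and vector bundles have no higher cohomology on affine schemes. Induction along the filtration and the five lemma now give (1), (2) and (3).

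In characteristic $p$, choose $N$ and $q$ as in Remark \ref{rem:uniform}. For an \'etale map $\Spec C'\to\Spec C$ in $\mathcal S$, Proposition \ref{prop:etale} gives
\begin{equation}\label{eq:bc}
F(A')=F(A)\otimes_{C^{(q)}}C'^{(q)}.
\end{equation}
So on schemes \'etale over $X$, the presheaf already agrees with the sheaf attached to a coherent module on $X^{(q)}$. This gives (1) and (2). For $A=A_n$, translations act on this module, so its fibers have constant dimension and it is locally free. Now (4) follows from \eqref{eq:bc}.

For (5), we use the action $a\star v=\frac12(av+va)$ of \cite[\S2.2]{JO}. The associator is $\frac14[b,[a,v]]$, and $[A,[A,M_k]]\subset M_{k+1}$ by the Leibniz rule and \eqref{eq:GL}. Thus $C$ acts naturally on $N_k(A)$ through $\theta^{-1}$. In characteristic zero this action preserves the filtration and is the usual one on the quotients, which proves (5). In characteristic $p$ it extends the action of $C^{(q)}$. Since $C'=C\otimes_{C^{(q)}}C'^{(q)}$, equation \eqref{eq:bc} becomes $N_k(A')=N_k(A)\otimes_CC'$, and local freeness follows from translations as before.
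\end{proof}

\subsection{Formal geometry}

Let $D_n$ be the formal disc and $W_n$ its Lie algebra of vector fields. For a module $E$ over the pair $\langle\operatorname{Aut}D_n,W_n\rangle$, let $\mathcal{GL}_X(E)$ be the sheaf of flat sections of the bundle associated with $E$ and the torsor of formal coordinate systems \cite[\S4.2]{JO}. Write $\widehat F$ for the degree completion of $F(A_n)$.

\begin{cor}\label{cor:formal}
In characteristic zero, let $F$ be as in Theorem \ref{thm:main}, and let $A$ be framed and locally free of rank $n$. Then $F(A)\cong\Gamma(X,\mathcal{GL}_X(\widehat F))$.
\end{cor}
\begin{proof}
We use the Taylor expansion map of \cite[\S4.4]{JO}. Let $S$ be a commutative algebra, and let $C\to S[[x_1,\dots,x_n]]$ be a family of coordinate systems. Pulling back forms, and using the standard framing of $A_n$, gives maps $A\to S\otimes A_n/(M_3+\m_0^s)$. Lift them to $S\otimes A_n/\m_0^s$. By Lemma \ref{lem:rigid}, we obtain a well-defined map $F(A)\to S\widehat\otimes\widehat F$. By the same lemma, it is natural in $S$ and equivariant for changes of coordinates, including infinitesimal translations. So every element of $F(A)$ defines a flat section.

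The resulting map respects the finite filtrations. On each graded piece, the composition
$$\gr F(A)\to\gr\Gamma(X,\mathcal{GL}_X(\widehat F))\hookrightarrow\Gamma(X,\mathcal{GL}_X(\gr\widehat F))$$
is the usual Taylor expansion of tensor fields, which is bijective. Hence the first map is bijective too.
\end{proof}

\subsection{Examples}

\begin{example}
In characteristic zero, the composition factors of $B_3(A_n)$ are the tensor field modules of shapes $(2,1^{2i-1})$, for $1\le i\le n/2$ \cite{AJ}. So for every locally free $A$,
$$\gr B_3(A)\cong\bigoplus_{i\ge1}\Gamma\big(X,\mathbb S_{(2,1^{2i-1})}\Omega^1_X\big).$$
In rank two we get $B_3(A)\cong\Gamma(X,\Omega^1_X\otimes\Omega^2_X)$. This applies, for instance, to the group algebra of the free group on two generators, and to $K\langle x,y,z\rangle/(x^2+y^2+z^2-1)$.
\end{example}

The remaining examples show the limits of Theorem \ref{thm:main}. Some freeness hypothesis is plainly needed, as one sees by comparing $A_n$ with $A_n/M_3$.

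\begin{example}[The component $B_2$]
The algebras $A=K\langle x,y\rangle/(xy-1)$ and $K[x^{\pm1}]$ are locally free, with the same abelianization. The second has $B_2=0$. Let $A$ act on $K[t]$ by the backward and forward shifts. Then $[x,y]$ is a projection of rank one, so $M_2$ acts by operators of finite rank, and $L_3\subset[A,M_2]$ acts with trace zero. Thus $[x,y]\notin L_3$, and $B_2(A)\ne0$. Moreover $[x,y]=1-yx$ is idempotent, so it lies in every $M_N$. Hence $L_3$ cannot be replaced by $L_2$ in Theorem \ref{thm:AR} either.
\end{example}

\begin{example}[Three steps]
The automorphism $x_1\mapsto x_1+[x_2,[x_2,x_3]]$ of $A_3$ is the identity modulo $M_3$. It changes $(\ad x_2)^{k-1}x_1$ by $(\ad x_2)^{k+1}x_3$, a non-zero element of degree $k+2$. So it acts non-trivially on $L_k/L_{k+3}$ and on $M_k/M_{k+3}$, and property (1) fails for these quotients for every $k$.
\end{example}

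\begin{example}[Framings]
The automorphism $x_1\mapsto x_1+[x_2,x_3]$ of $A_5$ is the identity on $X$. It changes $x_1[x_4,x_5]\in N_2$ by $[x_2,x_3][x_4,x_5]\neq0$. So the isomorphism in (1) does depend on the framing. The same choice is implicit in the use of the Feigin--Shoikhet isomorphism in \cite[\S4.4]{JO}.
\end{example}

\begin{example}[Characteristic $2$]
Theorem \ref{thm:AR} and Proposition \ref{prop:etale} hold in characteristic $2$, so the components are still \'etale local there. But they need not be natural in $X$. Consider the involution
$$(x,y,z,u,v)\mapsto(y,x,z+xy,u,v)$$
of $\mathbb A^5$, and let $g$ be any lift of it to an endomorphism of $A_5/M_3$. We claim that $g$ does not act on $N_2$ as an involution.

Modulo terms of degree at least $3$, we have $g(z)=z+xy+\gamma$, where $\gamma$ is a combination of commutators of letters. If $s$ exchanges $x$ and $y$, then $g^2(z)=z+[x,y]+\gamma+s\gamma$ to the same order. The coefficient of $[x,y]$ in $\gamma+s\gamma$ is zero. The quadratic terms of $g^2(u)$ and $g^2(v)$ are combinations of commutators, hence central. Therefore the degree $4$ part of $g^2(z[u,v])$ is $([x,y]+\gamma+s\gamma)[u,v]$. It contains $[x,y][u,v]$ with coefficient $1$, and so is non-zero in $A_5/M_3$ by \cite[Proposition 3.2]{BEJKL}.
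\end{example}

\end{document}
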